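\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,a4}
\newcommand{\CL}{{\cal L}}
\newcommand{\CE}{{\cal E}}
\newcommand{\CN}{{\cal N}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\artanh}{\operatorname{artanh}}
\newcommand{\eps}{\epsilon}

\begin{document}

\begin{center}
{\Large\bf Relaxation Rate and Quantum--Classical\\
Phase Transitions of a Biaxial Spin\\[2mm]
with an Applied Magnetic Field}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{1cm}

\centerline{\textbf{Abstract}}
\vspace{3mm}
A biaxial spin whose twin barriers are made asymmetric by a magnetic field is coupled to a heat bath through a Lindblad equation with detailed balance. It is proved that for large spin $s$ there is exactly one slow relaxation mode, and that its rate equals the periodic instanton estimate for the small barrier up to a power of $s$. The first-- and second--order transitions previously inferred from a Boltzmann average of WKB probabilities thus follow from the quantum dynamics, and any rounding of a first--order transition is confined to a relative temperature interval $O(\ln s/s)$.

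\section{Introduction}

A large spin reverses its direction by thermal activation at high temperature and by tunneling at low temperature. The usual description of both regimes starts from a Boltzmann average of WKB tunneling probabilities \cite{Affleck}. The dominant energy in this average may leave the top of the barrier continuously or by a jump, and the crossover is accordingly called a phase transition of second or first order \cite{Chudnovsky}. Both types occur for uniaxial and biaxial spins \cite{CG}.

Lee, M\"uller--Kirsten, Park and Zimmerschied \cite{Lee} studied a biaxial spin with a field along the medium axis, where there are two barriers of different height. From an effective Lagrangian they found numerically that the small barrier dominates and that both orders occur. They left open how far fluctuations smooth the first--order transition. Kim \cite{Kim} pointed out that this Lagrangian is restricted to a small anisotropy ratio and obtained the phase boundary in closed form from a particle mapping. Other field directions were treated later \cite{review}. All these results take the Boltzmann average as given. Density matrix equations for the spin have been analyzed by perturbation theory and numerically \cite{GC}, and there are instanton calculations for related collective spin models \cite{collective}. Slow mixing has been proved for Lindblad dynamics of various quantum magnets \cite{slow}. We know of no proof that the relaxation rate of a spin has the periodic instanton exponent, with matching upper and lower bounds.

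In the following we give such a proof for the Hamiltonian of \cite{Lee}, using neither an effective Lagrangian nor a rate ansatz. Section \ref{model} defines the model and its master equation. Section \ref{theory} recalls the periodic instanton action and states the result. The estimates needed for the isolated spin are derived in Section \ref{spin}, and the relaxation rate is determined in Section \ref{rate}. Section \ref{order} draws the consequences for the order of the transition, and Section \ref{summary} concludes.

\section{The model and its master equation}
\label{model}

The Hamiltonian of \cite{Lee} is
\begin{equation}
\hat H=K(S_z^2+\lambda S_y^2)-2\mu_B{\cal B}S_y,\qquad
\alpha=\frac{\mu_B{\cal B}}{K\lambda s}.
\end{equation}
We fix $0<\lambda<1$ and $0<\alpha<1$. The further restriction $\lambda(1+\alpha)<1$ of \cite{Lee} is not needed. The spin $s$ may be integer or half--integer. Dropping a constant and measuring energies in units of $Ks$, with $\hbar=k_B=1$, we have
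\begin{equation}
H=\frac1s\left[S_z^2+\lambda(S_y-\alpha s)^2\right],\qquad
\rho=\frac{e^{-\beta H}}{Z},\qquad \beta=\frac{Ks}{T}.
\label{H}
\end{equation}
Clearly $0\le H\le5s$. A coherent state along a classical minimum shows that the lowest eigenvalue is at most $1$, so that $e^{-\beta}\le Z\le2s+1$.

Let $|m\rangle$ be the eigenstates of the easy axis component $S_x$, with phases that make the elements of $S_y$ nonnegative. The reflection $R|m\rangle=|-m\rangle$ commutes with $H$ and $S_y$. The operator $\sigma=\operatorname{sign}S_x$, with $\operatorname{sign}0=0$, distinguishes the two wells and anticommutes with $R$. We choose eigenvectors $\psi_i$ of $H$, with energies $E_i$, in the two sectors $R=\pm1$. The indices $i,j$ always refer to this basis.

The bath couples to finitely many Hermitian operators $A_a$ and induces a jump with energy gain $\nu$ with amplitude $\ell_a(\nu)\ge0$. We assume the following, with fixed numbers $d\ge2$ and $b$.
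\begin{enumerate}
\item[(B1)] Each $A_a$ is a fixed polynomial of degree at most $d$ in $\vec S/s$, and $RA_aR=\pm A_a$. The list includes $A_x=S_x/s$ and $A_y=S_y/s$.
\item[(B2)] Detailed balance holds, $\ell_a(\nu)=e^{-\beta\nu/2}\ell_a(-\nu)$. For $|\nu|\le5s$, both $\ell_a$ and its Lipschitz constant are at most $s^b$.
\item[(B3)] $\ell_x(\nu)\ge s^{-b}$ and $\ell_y(\nu)\ge s^{-b}$ for $-5s\le\nu\le0$.
\end{enumerate}
An example is the Ohmic bath, $\ell^2\propto\nu/(e^{\beta\nu}-1)$, with a coupling strength equal to any power of $s$ and with or without a Drude cutoff. Quadratic spin--phonon couplings may be added as further channels.

Observables evolve according to
\begin{equation}
\dot X=i[H,X]+\sum_a\left(L_a^\dagger XL_a-G_a^\dagger X-XG_a\right),
\label{master}
\end{equation}
where
\begin{equation}
(L_a)_{ij}=\ell_a(E_i-E_j)(A_a)_{ij},\qquad
(G_a)_{ij}=\frac{(L_a^\dagger L_a)_{ij}}{1+e^{\beta(E_i-E_j)/2}}.
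\end{equation}
Since $G_a+G_a^\dagger=L_a^\dagger L_a$, this is a Lindblad equation. Its dissipative part is the generator with Kubo--Martin--Schwinger detailed balance of Ding, Li and Lin, which builds on work of Chen, Kastoryano and Gily\'en \cite{KMS}. Closely related equations have been derived from weak coupling to a bath \cite{weak}; here (\ref{master}) defines the model. It has the golden rule jump rates but involves no secular approximation. That approximation would be inappropriate here, because the tunnel splittings are much smaller than the damping.

It is convenient to use the variable $Y=\rho^{1/4}X\rho^{1/4}$ with the Hilbert--Schmidt scalar product and norm. The operator $B_a=\rho^{-1/4}L_a\rho^{1/4}$ is Hermitian by (B2), and (\ref{master}) becomes
\begin{equation}
\dot Y=\CL Y=(i\Omega-\Lambda)Y,\quad \Omega Y=[H,Y],\quad
\Lambda Y=\sum_a(M_aY+YM_a-B_aYB_a),
\label{L}
\end{equation}
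with $(M_a)_{ij}=(L_a^\dagger L_a)_{ij}/[2\cosh(\beta(E_i-E_j)/4)]$. Define
\[
\nabla_aY=L_aY-YL_a^\dagger,\qquad g(t)=\frac{1}{\beta\cosh(2\pi t/\beta)}.
\]
Then, as in \cite{ChenRouze},
\begin{equation}
\CE(Y):=\langle Y,\Lambda Y\rangle=\sum_a\int dt\,g(t)\,\|\nabla_ae^{-it\Omega}Y\|^2\ge0.
\label{form}
\end{equation}
To check this, expand the square and use $\int g(t)e^{i\omega t}dt=1/[2\cosh(\beta\omega/4)]$. The terms containing $L_a^\dagger L_a$ give $M_aY+YM_a$. The two cross terms carry factors $e^{\pm\beta\omega/4}$, where $\omega$ is the sum of the two Bohr frequencies, and add up to $-B_aYB_a$.

Thus $e^{t\CL}$ is a contraction. The equilibrium mode $Y_0=\rho^{1/2}$ satisfies $\Omega Y_0=\nabla_aY_0=0$. The generator $\CL$ commutes with $Y\mapsto Y^\dagger$ and with $Y\mapsto RYR$, and we call $Y$ even or odd according to the latter map.

Throughout, $\beta$ lies in an arbitrary compact subinterval of $(0,\infty)$ and $s$ is large. Constants $C$ depend only on this interval, on $\lambda,\alpha,b$ and on the polynomials $A_a$. We write
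\[
u\lesssim v\quad\mbox{for}\quad u\le s^Cv,
\]
we write $u\asymp v$ if $u\lesssim v\lesssim u$, and $\tilde O(v)$ for a quantity of modulus $\lesssim v$. In particular $u\gtrsim1$ means $u\ge s^{-C}$. Factors of the dimension $2s+1$ are absorbed by this notation, and $\|L_a\|,\|\Lambda\|\lesssim1$.

\section{Periodic instantons and the relaxation rate}
\label{theory}

Let $x=S_x/s$ and let $q$ be the conjugate Euclidean momentum. The classical energy, divided by $s$, is
\begin{equation}
h(x,q)=1-x^2-y^2+\lambda(y-\alpha)^2,\qquad y=\sqrt{1-x^2}\cosh q.
\label{h}
\end{equation}
The small barrier lies at $x=q=0$ and has height $\eps_S=\lambda(1-\alpha)^2$. For $0\le\eps\le\eps_S$ the turning points $\pm x_\eps$ are given by $\sqrt{1-x_\eps^2}=\alpha+\sqrt{\eps/\lambda}$. Between them, $h=\eps$ has one solution $q_\eps(x)\ge0$. It obeys
\[
\tanh^2q_\eps=\frac{\lambda(y-\alpha)^2-\eps}{y^2}\le\lambda .
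\]
The quotient increases with $y$, and $y$ decreases with $|x|$, so $q_\eps$ decreases with $|x|$. We put $q_\eps=0$ for $|x|\ge x_\eps$. The WKB exponent of the small barrier is $sw(\eps)$, and the exponent of the Boltzmann average is $sF(\beta)$, where
\begin{equation}
w(\eps)=4\int_0^{x_\eps}q_\eps(x)\,dx,\qquad
F(\beta)=\min_{0\le\eps\le\eps_S}\,[\beta\eps+w(\eps)]>0.
\label{F}
\end{equation}

The periodic instantons solve $\dot x=\partial_qh$, $\dot q=-\partial_xh$ and have period $p(\eps)=-w'(\eps)$. Along them
\[
\dot y^2=4\,[\lambda(y-\alpha)^2-\eps]\,[1-\eps-y^2+\lambda(y-\alpha)^2].
\]
For $0<\eps<\eps_S$ the right side has four roots $y_1>y_2>y_3>y_4$, with $y_{2,3}=\alpha\pm\sqrt{\eps/\lambda}$, and $y$ runs from $y_2$ to $y_1$ in a quarter period. The substitution
\[
\sinh^2\frac t2=\frac{(y_1-y_3)(y-y_2)}{(y_2-y_3)(y_1-y)}
\]
gives
\begin{equation}
p(\eps)=2\int_0^\infty\frac{dt}{\sqrt{I_1+I_2\cosh t}},
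\label{period}
\end{equation}
\begin{equation}
I_1=\lambda(1-\alpha^2)+(1-2\lambda)\eps,\qquad
I_2=2\sqrt{\lambda\eps\,[(1-\lambda)(1-\eps)+\lambda\alpha^2]}.
\end{equation}
Here we used
\[
\lambda(1-\lambda)(y_1-y_3)(y_2-y_4)=I_1+I_2,\qquad
\lambda(1-\lambda)(y_1-y_4)(y_2-y_3)=2I_2 .
\]
The period diverges as $\eps\to0$. The minimum in (\ref{F}) is therefore attained either at the sphaleron $\eps=\eps_S$ or at a periodic instanton with $p(\eps)=\beta$.

Two questions arise. Does the spin governed by (\ref{master}) really relax with the exponent $sF$, although it can also cross the large barrier or exchange energy with the bath while tunneling? And how much of a singularity of $F$ survives at finite $s$? To formulate the answer, prepare the spin in the state $\rho^{1/2}(1+\sigma)\rho^{1/2}$, which describes equilibrium in one well, and let $\mu(t)$ be the expectation value of $\sigma$ at time $t$.

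\medskip
\noindent{\bf Theorem.} {\em Assume (B1)--(B3). For all sufficiently large $s$, uniformly for $\beta$ in a compact interval, the following statements hold.
\begin{enumerate}
\item[(a)] $\CL$ has two simple real eigenvalues $0$ and $-\Gamma$. All its other eigenvalues have real part at most $-s^{-C}$.
\item[(b)] The relaxation rate $\Gamma$ satisfies
\begin{equation}
s^{-C}e^{-sF(\beta)}\le\Gamma\le s^{C}e^{-sF(\beta)}.
\label{main}
\end{equation}
\item[(c)] For all $t\ge0$, $\;|\mu(t)/\mu(0)-e^{-\Gamma t}|\le s^Ce^{-sF(\beta)/2}$.
\end{enumerate}}

The next two sections contain the proof. We abbreviate
\[
\xi=e^{-sF/2},\qquad \theta=\beta/4,\qquad U=e^{-\theta H}.
\]

\section{Analytical results for the isolated spin}
\label{spin}

\subsection*{The top of the barrier}

In the basis $|m\rangle$ the off--diagonal elements of $H$ are nonpositive, as one sees from
\[
sH=s(s+1)+\lambda\alpha^2s^2-S_x^2-(1-\lambda)S_y^2-2\lambda\alpha sS_y .
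\]
Hence $N=5s+1-H$ and $e^{-\tau H}$, $\tau\ge0$, have nonnegative elements. For large $s$ we have $N_{mm'}\ge1$ whenever $|m-m'|\le1$.

\medskip
\noindent{\bf Lemma 1.} {\em For $|m|\le d$ one has $\|U|m\rangle\|^2\lesssim\xi$. Moreover $\Tr(Re^{-\beta H/2})\gtrsim\xi$.}

\medskip
\noindent{\em Proof.} The first bound is an Agmon estimate \cite{Agmon}. For $|m|\le s\sqrt{1-\alpha^2}$ and $0\le\tanh q\le\sqrt\lambda$, the matrix elements of $S_y$ give
\begin{equation}
\Big|\sum_{m'}H_{mm'}\cosh\big((m-m')q\big)-s\,h(m/s,q)\Big|\le C_0 .
\label{row}
\end{equation}
Let $\psi$ be a real normalized eigenvector with energy $E$, and put $\eps=(E+C_0+1)/s$. If $\eps\ge\eps_S$, then $e^{-\beta E/2}\le C\xi$. Otherwise define
\[
f_m=s\int_{(|m|+2)/s}^\infty q_\eps(x)\,dx,\qquad \phi_m=e^{f_m}\psi(m).
\]
Since $q_\eps$ is monotone, $|f_m-f_{m'}|\le|m-m'|\,q_\eps(m/s)$ for $|m-m'|\le2$. We symmetrize the identity $\langle e^{2f}\psi,(H-E)\psi\rangle=0$ and use $2\phi_m\phi_{m'}\le\phi_m^2+\phi_{m'}^2$, which yields
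\[
0\ge\sum_m\phi_m^2\Big[\sum_{m'}H_{mm'}\cosh(f_m-f_{m'})-E\Big].
\]
For $|m|<sx_\eps$ the bracket is at least $s\eps-C_0-E=1$ by (\ref{row}). Elsewhere it is at least $-Cs$, and there $\phi_m=\psi(m)$. Hence $\phi_m^2\le Cs$ for all $m$. For $|m|\le d$ we have $f_m\ge sw(\eps)/4-C$, so
\[
e^{-\beta E/2}\psi(m)^2\le Cs\,e^{-s[\beta\eps+w(\eps)]/2}\le Cs\,\xi .
\]
Summing over the eigenvectors proves the first bound.

For the second bound we transport a coherent state along the instanton. The positive vector $\chi_u(m)=\binom{2s}{s+m}^{1/2}e^{um}$ has norm $(2\cosh u)^s$ and satisfies
\[
S_x\chi_u=\partial_u\chi_u,\qquad S_y\chi_u=(s\cosh u-\sinh u\,\partial_u)\chi_u .
\]
For bounded $u$ it follows, uniformly in $m$, that
\[
(H\chi_u)(m)=[s\,\tilde h(m/s,u)+O(1)]\,\chi_u(m).
\]
Here $\tilde h(x,u)$ is the expression (\ref{h}) with $y=\cosh u-x\sinh u$. It is concave in $x$, and $\tilde h(x,u)=h(x,u-\artanh x)$.

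Let $\eps$ minimize (\ref{F}). Follow the instanton $(x(\tau),q(\tau))$ from $(x_\eps,0)$ at $\tau=0$ to $x=0$ at $\tau=\theta$; for $\eps=\eps_S$ take $x=q=0$. Then $u=q+\artanh x$ is bounded and $\dot u=-\partial_x\tilde h$. Concavity gives, for every $m$,
\[
s\,\tilde h(m/s,u)\le s\eps-\dot u\,(m-sx).
\]
Put $\Phi(\tau)=e^{-a(\tau)}\chi_{u(\tau)}$ with $\dot a=s\eps+sx\dot u+C$ and $\|\Phi(0)\|=1$. Every component of $(\partial_\tau+H)\Phi$ is then nonpositive. Since $e^{-\tau H}$ preserves positivity, $U\Phi(0)\ge\Phi(\theta)$ componentwise. Now
\[
a(0)=s\ln2-\frac s2\ln(1-x_\eps^2),\qquad
\int_0^\theta x\dot u\,d\tau=\frac{w(\eps)}4+\frac12\ln(1-x_\eps^2),
\]
so $a(\theta)=s\ln2+sF/4+O(1)$. Let $m_0=0$ for integer and $m_0=\frac12$ for half--integer $s$. Since $\chi_{u(\theta)}(m_0)\gtrsim2^s$, we obtain
\[
\langle m_0|e^{-\beta H/2}|m_0\rangle\ge\langle m_0|U|\Phi(0)\rangle^2\gtrsim\xi .
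\]

All terms of $\Tr(Re^{-\beta H/2})=\sum_m\langle-m|e^{-\beta H/2}|m\rangle$ are nonnegative. For integer $s$ the term $m=0$ suffices. For half--integer $s$ we use
\[
\langle-\tfrac12|e^{-\beta H/2}|\tfrac12\rangle\ge
\langle-\tfrac12|e^{-H/s}|\tfrac12\rangle\,
\langle\tfrac12|e^{-(\beta/2-1/s)H}|\tfrac12\rangle .
\]
Expanding $e^{N/s}$ shows that the first factor is at least $e^{-6}/s$. The second is at least $\langle\frac12|e^{-\beta H/2}|\frac12\rangle$, because $H\ge0$. \hfill$\Box$

\subsection*{Neighbouring levels}

The next lemma shows that the bath can lead the spin down the ladder of levels. It must hold at all energies, including those of the two barrier tops.

\medskip
\noindent{\bf Lemma 2.} {\em Let $E<E'$ be consecutive eigenvalues in one sector of $R$, with normalized eigenvectors $\psi,\psi'$. Then $E'-E\gtrsim1$ and $|\langle\psi|S_y|\psi'\rangle|\gtrsim1$.}

\medskip
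\noindent{\em Proof.} We use the eigenbasis of $S_y$, with eigenvalues $k$. A sector consists of every second site $k$. With $c_k=\frac12\sqrt{(s-k)(s+k+1)}$, the Hamiltonian is tridiagonal in each sector, with elements $-a_k=-c_kc_{k+1}/s$ on the bonds $(k,k+2)$. In particular the eigenvalues in a sector are simple. For a vector $u$ define
\begin{align*}
\Sigma_k^+&=c_k(c_{k+1}u_{k+2}+c_ku_k),&
\Sigma_k^-&=c_{k-1}(c_{k-1}u_k+c_{k-2}u_{k-2}),\\
D_k^+&=c_k(c_{k+1}u_{k+2}-c_ku_k),&
D_k^-&=c_{k-1}(c_{k-1}u_k-c_{k-2}u_{k-2}),
\end{align*}
where $u$ vanishes outside the lattice. The equation $Hu=Eu$ at the site $k$ has the two equivalent forms
\begin{equation}
D_k^--D_k^+=P_ku_k,\qquad \Sigma_k^++\Sigma_k^-=Q_ku_k,
\label{rec}
\end{equation}
with $P_k=sE-\lambda(k-\alpha s)^2$ and $Q_k=s(s+1)-k^2-P_k$. We also have
\begin{gather}
P_k+Q_k=2(c_k^2+c_{k-1}^2),\quad \Sigma_k^+-D_k^+=2c_k^2u_k,\quad
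\Sigma_k^-+D_k^-=2c_{k-1}^2u_k,\label{ids}\\
(\Sigma^-_{k+2},D^-_{k+2})=\frac{c_{k+1}}{c_k}(\Sigma_k^+,D_k^+).\label{link}
\end{gather}
Both $P$ and $Q$ are concave, with second differences $-8\lambda$ and $-8(1-\lambda)$. Thus ${\cal P}=\{k:P_k\ge0\}$ and ${\cal Q}=\{k:Q_k\ge0\}$ are intervals of sites. At interior sites of their intersection, $P_k\ge4\lambda$ and $Q_k\ge4(1-\lambda)$.

For any energy in $[0,5s]$, let $u$ be the solution started at the left end and $v$ the solution started at the right end, each with initial value $1$. Put $n_k(u)=(u_k^2+u_{k+2}^2)^{1/2}$. We claim that if the bond $(k,k+2)$ is within one step of both ${\cal P}$ and ${\cal Q}$, then
\begin{equation}
\max_{l\le k}|u_l|\lesssim n_k(u),\qquad \max_{l>k}|v_l|\lesssim n_k(v).
\label{claim}
\end{equation}
The two statements are symmetric, so consider $u$. One step of the recursion changes $n_k$ by at most a power of $s$, so a bounded number of sites can be skipped. Apart from such sites, the region to the left of the bond consists of two stretches, either of which may be empty.

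On the first stretch, $P<0$ throughout or $Q<0$ throughout. At the left end $D^-=\Sigma^-\ge0$. If $P<0$, induction with (\ref{rec}) and (\ref{link}) gives $u_l>0$ and $D_l^+\ge0$. If $Q<0$, it gives $u_l\Sigma_l^-\ge0$ and $u_l\Sigma_l^+\le0$. In both cases $c_{l+1}|u_{l+2}|\ge c_l|u_l|$. The nonzero $c_l$ form a unimodal sequence between $1$ and $s$, so $\ln c_l$ has total variation $O(\ln s)$. Hence $|u_l|$ can decrease along this stretch by at most a power of $s$.

The second stretch lies in the interior of ${\cal P}\cap{\cal Q}$. There we use the function of Sonin type ${\cal S}_l^\pm=P_l(\Sigma_l^\pm)^2+Q_l(D_l^\pm)^2$. From (\ref{rec}), (\ref{ids}) and the Schwarz inequality,
\[
{\cal S}_l^+-{\cal S}_l^-=2P_lQ_l(c_l^2-c_{l-1}^2)u_l^2,\qquad
2P_lQ_lu_l^2\le\frac{c_l^2+c_{l-1}^2}{c_l^4}\,{\cal S}_l^+ .
\]
Together with (\ref{link}) this gives
\[
{\cal S}_l^-\le\max\Big\{1,\frac{c_{l-1}^4}{c_l^4}\Big\}{\cal S}_l^+,\qquad
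{\cal S}_l^+\le\frac{c_l^2}{c_{l+1}^2}
\max\Big\{\frac{P_l}{P_{l+2}},\frac{Q_l}{Q_{l+2}}\Big\}{\cal S}_{l+2}^- .
\]
On this stretch $c$, $P$ and $Q$ are unimodal and lie between a positive constant and $Cs^2$. Their logarithms have total variation $O(\ln s)$, so any product of successive factors is $\lesssim1$. Since ${\cal S}_l^+\asymp n_l(u)^2$, the claim (\ref{claim}) follows.

Next, the positivity of $S_z^2$ and $S_x^2$ implies
\[
\lambda(S_y-\alpha s)^2\le sH\le s(s+1)-S_y^2+\lambda(S_y-\alpha s)^2 .
\]
By the min--max principle, the number of eigenvalues $\le E$ in the sector is at most $|{\cal P}(E)|$, and the number of eigenvalues $\ge E'$ is at most $|{\cal Q}(E')|$. These two numbers of eigenvalues add up to the number of sites. Thus the nonempty intervals ${\cal P}(E)$ and ${\cal Q}(E')$ intersect or are adjacent. Since ${\cal P}$ grows and ${\cal Q}$ shrinks with the energy, there is one bond $k$ at which (\ref{claim}) holds for all energies in $[E,E']$.

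We now use Pr\"ufer angles. Differentiating the recursion with respect to the energy gives, on every bond $l$,
\begin{align*}
a_l(u_l\,\partial_Eu_{l+2}-u_{l+2}\,\partial_Eu_l)&=-\sum_{l'\le l}u_{l'}^2,\\
a_l(v_l\,\partial_Ev_{l+2}-v_{l+2}\,\partial_Ev_l)&=\sum_{l'>l}v_{l'}^2 .
\end{align*}
The plane vectors $(u_l,u_{l+2})$ and $(v_l,v_{l+2})$ therefore rotate in opposite senses. They are collinear exactly at eigenvalues, so between $E$ and $E'$ their angles of rotation add up to $\pi$. On the bond $k$ both angular velocities are $\lesssim1$ by (\ref{claim}). Hence $E'-E\gtrsim1$.

Finally take $\psi,\psi'$ positive at the left end, and set $W_l=\sum_{l'\le l}\psi_{l'}\psi'_{l'}$. The recursion gives
\[
a_l(\psi_l\psi'_{l+2}-\psi_{l+2}\psi'_l)=-(E'-E)W_l .
\]
The vector $(u_l,u_{l+2})$ turns clockwise by less than $\pi$, so $W_l>0$ on every bond. By (\ref{claim}), $n_k(\psi)\,n_k(\psi')\gtrsim1$. This product is at most the sum of the moduli of the determinant and the scalar product of the two plane vectors. The determinant has modulus $(E'-E)W_k/a_k$, and the scalar product is $W_{k+2}-W_{k-2}$. Thus $\max_lW_l\gtrsim1$. Summation by parts gives $\langle\psi|S_y|\psi'\rangle=-2\sum_lW_l$, which completes the proof. \hfill$\Box$

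\medskip
Let $\delta=s^{-C}$ be a lower bound for the spacings within the sectors. Denote the lowest states of the two sectors by $\psi_0$ and $\psi_{0'}$, with $E_0\le E_{0'}$. The flux operator $J=[H,\sigma]$ has elements $O(s)$ in the basis $|m\rangle$, and they vanish unless $|m|,|m'|\le2$. Lemma 1 gives $\psi_0(m)^2\lesssim\xi$ for these $m$, and hence
\[
\|(H-E_0)\sigma\psi_0\|=\|J\psi_0\|\lesssim\xi^{1/2}.
\]
The vector $\sigma\psi_0$ has norm $1-\tilde O(\xi)$ and lies in the sector of $\psi_{0'}$, where all other levels are at least $E_0+\delta$. With a suitable sign of $\psi_{0'}$ we conclude that
\begin{equation}
\|\sigma\psi_0-\psi_{0'}\|\lesssim\xi^{1/2},\qquad
E_{0'}-E_0\lesssim\xi^{1/2},\qquad
\langle\psi_{0'}|S_x|\psi_0\rangle\ge\tfrac14 .
\label{doublet}
\end{equation}
The last inequality holds because $\sigma S_x=|S_x|\ge\frac12$ on all states with $m\ne0$.

\section{Analytical results for the relaxation rate}
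\label{rate}

For real $\nu$ let
\[
\CN_\nu(Y)=\|(\Omega-\nu)Y\|+\sum_a\|\nabla_aY\| .
\]
Since $\|e^{-it\Omega}Y-e^{-it\nu}Y\|\le|t|\,\|(\Omega-\nu)Y\|$, eq.\ (\ref{form}) implies
\begin{equation}
\CN_\nu(Y)^2\asymp\|(\Omega-\nu)Y\|^2+\CE(Y),
\label{equiv}
\end{equation}
uniformly in $\nu$. The candidate for the slow mode is $Y_1=U\sigma U/\|U\sigma U\|$. It is Hermitian and odd. By (\ref{doublet}), $\|U\sigma U\|\asymp1$ and $|(Y_1)_{00'}|\gtrsim1$.

\subsection*{The slow mode}

\noindent{\bf Lemma 3.} {\em $\CN_0(Y_1)\lesssim\xi$.}

\medskip
\noindent{\em Proof.} It suffices to consider $Y=U\sigma U$. Lemma 1 gives
\[
\|\Omega Y\|=\|UJU\|\lesssim\xi .
\]
The square of this norm is the imaginary time flux correlation familiar from the quantum instanton approximation \cite{Miller}.

Fix a coupling and drop its index. In the basis $|m\rangle$, the matrix $A$ has bounded elements, which vanish for $|m-m'|>d$. Thus $|A_{mm'}|\le C(N^d)_{mm'}$. Since $N$ commutes with $H$ and $e^{-\tau H}$ has nonnegative elements, we get for $0\le\tau\le\theta$ and $|m|\le d$
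\begin{equation}
\|e^{-(\theta-\tau)H}Ae^{-\tau H}|m\rangle\|\le C\|N^dU|m\rangle\|\lesssim\xi^{1/2}.
\label{insert}
\end{equation}
This is the estimate that controls inelastic tunneling.

Let $\omega=E_i-E_j$. In $(LY)_{ij}=\sum_{i'}\ell(E_i-E_{i'})A_{ii'}Y_{i'j}$ we replace $\ell(E_i-E_{i'})$ by $\ell(\omega)$. By the Lipschitz bound the error is $\lesssim\|\Omega Y\|\lesssim\xi$. Next we insert
\[
Y=\sigma U^2-\int_0^\theta d\tau\,e^{-\tau H}Je^{-(2\theta-\tau)H}.
\]
The integrand contributes to $\ell(\omega)(AY)_{ij}$ the amount
\[
-\ell(\omega)e^{(\theta-\tau)\omega}
\big(e^{-(\theta-\tau)H}Ae^{-\tau H}JU\big)_{ij}.
\]
The prefactor has modulus at most $\max\{\ell(\omega),\ell(-\omega)\}$ by (B2). The matrix element is $\tilde O(\xi)$ by (\ref{insert}) and Lemma 1. Hence
\begin{align*}
(LY)_{ij}&=\ell(\omega)e^{-2\theta E_j}(A\sigma)_{ij}+\tilde O(\xi),\\
(YL^\dagger)_{ij}&=\ell(-\omega)e^{-2\theta E_i}(\sigma A)_{ij}+\tilde O(\xi),
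\end{align*}
where the second line is the adjoint of the first. Detailed balance makes the two prefactors equal, so that
\[
(\nabla Y)_{ij}=\ell(\omega)e^{\theta\omega}\,(U[A,\sigma]U)_{ij}+\tilde O(\xi).
\]
The elements of $[A,\sigma]$ vanish unless $|m|,|m'|\le d$. By Lemma 1 the first term is also $\tilde O(\xi)$. \hfill$\Box$

\subsection*{The fast modes}

The Hamiltonian and the dissipator are now used together, in the spirit of hypocoercive estimates \cite{hypo}.

\medskip
\noindent{\bf Lemma 4.} {\em If $Y$ is orthogonal to $Y_0$ and $Y_1$, then $\|Y\|\lesssim\CN_\nu(Y)$, uniformly in real $\nu$.}

\medskip
\noindent{\em Proof.} We first show that every $Y$ obeys
\begin{equation}
\|Y\|\lesssim\CN_\nu(Y)+|Y_{00}|+|Y_{00'}| .
\label{ground}
\end{equation}
Call the row $i$ and the column $j$ partners if $|E_i-E_j-\nu|<\delta/2$. The other elements of $Y$ have total norm at most $2\delta^{-1}\|(\Omega-\nu)Y\|$. In proving (\ref{ground}) we may therefore assume that they vanish. A row or column has at most one partner in each sector.

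Consider the block of $Y$ between two given sectors, and number the levels in each sector from $0$ upward. The operator $L=L_y$ preserves the sectors. Let $(i,j)$ be partners with $i\ge1$. By Lemma 2 and (B3), $|L_{i-1,i}|\gtrsim1$. If the row $i-1$ has a partner $j'$, then $j'<j$ and
\begin{align*}
(\nabla_yY)_{i-1,j}&=L_{i-1,i}Y_{ij}-\overline{L_{jj'}}\,Y_{i-1,j'},\\
(\nabla_yY)_{i,j'}&=L_{i,i-1}Y_{i-1,j'}-\overline{L_{j'j}}\,Y_{ij}.
\end{align*}
Upward jumps are weaker than downward jumps, so $|L_{i,i-1}|\le|L_{i-1,i}|$ and $|L_{jj'}|\le|L_{j'j}|$. We use the first equation if $|L_{i-1,i}|\ge|L_{j'j}|$, and the second otherwise. In both cases
\[
|Y_{ij}|\le|Y_{i-1,j'}|+s^C\|\nabla_yY\| .
\]
The coefficient of $|Y_{i-1,j'}|$ is $1$, so errors only add along the ladder. If the row $i-1$ has no partner, the first equation gives $|Y_{ij}|\lesssim\|\nabla_yY\|$. If $i=0$ and $j\ge1$, the column $j-1$ has no partner, and the element $(0,j-1)$ of $\nabla_yY$ gives the same bound. By iteration, all elements of $Y$ are controlled by $\|\nabla_yY\|$ and the four elements within the ground doublet.

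Two of these four are removed with $L=L_x$, which exchanges the sectors and has $|L_{00'}|\gtrsim1$ by (\ref{doublet}) and (B3). If $Y_{0'0'}\neq0$, then $|\nu|<\delta/2$ and
\[
(\nabla_xY)_{0'0}=L_{0'0}Y_{00}-\overline{L_{00'}}\,Y_{0'0'} .
\]
If $Y_{0'0}\ne0$, then $\nu>-\delta/2$. No excited level in the sector of $0'$ can then be a partner of the row $0$, and
\[
(\nabla_xY)_{00}=L_{00'}Y_{0'0}-\overline{L_{00'}}\,Y_{00'} .
\]
This proves (\ref{ground}).

Now let $Y$ be orthogonal to $Y_0$ and $Y_1$. Choose $\gamma_0,\gamma_1$ so that the elements $(0,0)$ and $(0,0')$ of $Y'=Y-\gamma_0Y_0-\gamma_1Y_1$ vanish. Then $|\gamma_0|,|\gamma_1|\lesssim\|Y\|$ and $\|Y\|\le\|Y'\|$. Applying (\ref{ground}) to $Y'$ and using Lemma 3, we find
\[
\|Y\|\le s^{C_1}\big[\CN_\nu(Y)+(|\nu|+\xi)\|Y\|\big].
\]
For $|\nu|\le s^{-C_1}/4$ the last term can be absorbed on the left. For larger $|\nu|$, eq.\ (\ref{doublet}) gives $|Y_{00}|+|Y_{00'}|\lesssim\|(\Omega-\nu)Y\|$, and (\ref{ground}) applies directly. \hfill$\Box$

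\subsection*{The spectrum and the upper bound}

Both $\CL$ and its adjoint annihilate $Y_0$, so we work on the orthogonal complement of $Y_0$. Lemma 3 and (\ref{equiv}), together with $\|\Lambda Y\|^2\le\|\Lambda\|\,\CE(Y)$ and $\Tr Y_1[H,Y_1]=0$, give
\begin{equation}
\|\CL Y_1\|+\|\CL^\dagger Y_1\|\lesssim\xi,\qquad
|\langle Y_1,\CL Y_1\rangle|=\CE(Y_1)\lesssim\xi^2 .
\label{small}
\end{equation}
Let $\Pi$ project onto the complement of $Y_0$ and $Y_1$, and let $\CL'=\Pi\CL\Pi$ act on that complement. For a unit vector $Y$ in it, put $r=\|(\CL'-i\nu)Y\|$. Taking the real part of the scalar product with $Y$ gives $\CE(Y)\le r$. Furthermore,
\[
\|(\Omega-\nu)Y\|\le r+\|\CL^\dagger Y_1\|+\|\Lambda Y\|\lesssim r+\xi+\sqrt r .
\]
Lemma 4 and (\ref{equiv}) force $r\ge\kappa$ for some $\kappa=s^{-C}$, uniformly in $\nu$. Since $\CL'$ is dissipative, it follows that
\[
\|(z-\CL')^{-1}\|\le2/\kappa\qquad\mbox{for}\quad \operatorname{Re}z\ge-\kappa/2 .
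\]
In this half plane $\det(z-\CL)=\det(z-\CL')\,[z-f(z)]$, where
\[
f(z)=\langle Y_1,\CL Y_1\rangle+\langle Y_1,\CL\Pi(z-\CL')^{-1}\Pi\CL Y_1\rangle .
\]
The function $f$ is analytic, and $|f|\lesssim\xi^2$ by (\ref{small}). By Rouch\'e's theorem, $z-f(z)$ has exactly one zero in the half plane, and this zero is simple. It is real because the spectrum is symmetric under complex conjugation. Calling it $-\Gamma$, we have
\begin{equation}
0\le\Gamma\lesssim\xi^2 .
\label{upper}
\end{equation}
Its eigenvector
\[
V=Y_1+(-\Gamma-\CL')^{-1}\Pi\CL Y_1
\]
is Hermitian and odd, and $\|V-Y_1\|\lesssim\xi$. Since $\mu(t)/\mu(0)=\langle Y_1,e^{t\CL}Y_1\rangle$ and $e^{t\CL}$ is a contraction, part (c) of the theorem follows.

\subsection*{The lower bound}

Normalize $V$. The eigenvalue equation $i\Omega V=(\Lambda-\Gamma)V$ gives
\[
\CE(V)=\Gamma,\qquad \|\Omega V\|^2\le\|\Lambda V\|^2\lesssim\Gamma .
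\]
Write $V=V_+-V_-$ for the decomposition into positive and negative parts, and let $|V|=V_++V_-$. Passing from $V$ to $|V|$ increases neither of these two quantities. This is the Markov property of noncommutative Dirichlet forms \cite{Markov}, and here it can be checked directly. From (\ref{L}) and $V_+V_-=0$,
\[
\CE(V)-\CE(|V|)=4\sum_a\Tr(V_+B_aV_-B_a)\ge0 .
\]
In an eigenbasis of $V$ with eigenvalues $v_n$, one has
\[
\|\Omega V\|^2=\sum_{n,n'}|H_{nn'}|^2(v_n-v_{n'})^2,
\]
and this sum does not increase under $v_n\to|v_n|$. Hence $\CN_0(|V|)\lesssim\sqrt\Gamma$.

The operator $|V|$ is even and therefore orthogonal to $Y_1$. Lemma 4 yields
\[
|V|=\gamma\,\rho^{1/2}+Y',\qquad \|Y'\|\lesssim\sqrt\Gamma,
\]
and $|\gamma|\ge\frac12$ by (\ref{upper}). On the other hand, $R$ maps an eigenvector of $V$ with eigenvalue $v_n\ne0$ to one with eigenvalue $-v_n$, which is orthogonal to it. Thus $\Tr(R|V|)=0$ exactly. It follows that
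\[
\Tr(R\rho^{1/2})\le2|\Tr(RY')|\lesssim\sqrt\Gamma .
\]
By Lemma 1 the left side is $\gtrsim\xi$, so $\Gamma\gtrsim\xi^2$. Together with (\ref{upper}) this proves (b). It also shows that $\Gamma>0$, which completes the proof of (a). \hfill$\Box$

\medskip
The two bounds also give a formula that contains no semiclassical quantity,
\begin{equation}
\Gamma\asymp\frac{\big(\Tr R\,e^{-\beta H/2}\big)^2}{\Tr e^{-\beta H}} .
\label{twisted}
\end{equation}

\section{The order of the transition}
\label{order}

According to (\ref{main}),
\begin{equation}
-\frac1s\ln\Gamma=F(\beta)+O\Big(\frac{\ln s}{s}\Big)
\label{uniform}
\end{equation}
uniformly on compact intervals, including those that contain a transition. To interpret this we need the singularities of $F$. The phase boundary that results is Kim's \cite{Kim}, and we include a short derivation for completeness.

In (\ref{period}), $I_1$ is linear and $I_2$ is strictly concave in $\eps$. The integrand is a decreasing convex function of $I_1+I_2\cosh t$, so $p$ is strictly convex on $(0,\eps_S]$. The type of transition is therefore decided by the slope of $p$ at $\eps_S$. One checks that
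\[
I_1^2-I_2^2=(\eps_S-\eps)\,[\lambda(1+\alpha)^2-\eps].
\]
At $\eps_S$ this gives $I_1=I_2=2\lambda(1-\alpha)(1-\lambda+\lambda\alpha)$ and $I_2'=I_1'+2\lambda\alpha/I_1$. Differentiating (\ref{period}), we find
\[
p'(\eps_S)=-\frac{\pi\,(I_1'+3I_2')}{4\sqrt2\,I_1^{3/2}} .
\]
This slope is positive if and only if
\begin{equation}
4(2\lambda-1)(1-\alpha)(1-\lambda+\lambda\alpha)>3\alpha .
\label{boundary}
\end{equation}
At $\lambda=\frac34$, for example, the critical field is $\alpha^*=(\sqrt7-2)/3\approx0.215$, whereas \cite{Lee} reports $0.17$ from the effective Lagrangian.

If (\ref{boundary}) fails, $p$ is strictly decreasing. The minimizer in (\ref{F}) equals $\eps_S$ for $\beta\le p(\eps_S)$ and moves down continuously for larger $\beta$. Since $F'$ equals the minimizer, there is a single transition, which is of second order and occurs at
\[
T_c=\frac{Ks}{p(\eps_S)}=\frac{Ks}{\pi}\sqrt{\lambda(1-\alpha)(1-\lambda+\lambda\alpha)} .
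\]

If (\ref{boundary}) holds, $p$ has a single minimum at some $\eps_m<\eps_S$. The candidates for the minimizer are then $\eps_S$ and the solution $\eps(\beta)<\eps_m$ of $p(\eps)=\beta$. The difference
\[
\beta\eps_S-[\beta\eps(\beta)+w(\eps(\beta))]
\]
has the positive derivative $\eps_S-\eps(\beta)$. It is negative at $\beta=p(\eps_m)$ and positive at $\beta=p(\eps_S)$. It therefore vanishes at exactly one $\beta_c$, where $F'$ jumps from $\eps_S$ to $\eps(\beta_c)$. This is a first--order transition.

The slope of the Arrhenius plot of the actual rate shows the same jump. Let $\eta\to0$ with $\eta\gg\ln s/s$. Then (\ref{uniform}) gives, as $s\to\infty$,
\begin{equation}
\frac{1}{s\eta}\ln\frac{\Gamma(\beta_c-\eta)}{\Gamma(\beta_c)}\to\eps_S,\qquad
\frac{1}{s\eta}\ln\frac{\Gamma(\beta_c)}{\Gamma(\beta_c+\eta)}\to\eps(\beta_c)<\eps_S .
\label{jump}
\end{equation}
The full change of the activation energy is thus visible across every temperature window whose relative width is large compared with $\ln s/s$.

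\section{Summary and conclusions}
\label{summary}

We have determined the exponent of the relaxation rate of a biaxial spin in a field along the medium axis directly from a quantum master equation. The analysis addressed two questions:
\begin{enumerate}
\item Is the relaxation governed by the periodic instantons of the small barrier?
\item Can fluctuations remove the first--order transition?
\end{enumerate}

The answer to the first is yes, for all $0<\lambda<1$, $0<\alpha<1$ and all baths satisfying (B1)--(B3). There is one slow mode, the population difference between the wells decays with its rate, and the rate obeys (\ref{main}). The large barrier, inelastic tunneling and the details of the bath can change it by at most a power of $s$. In particular, the separate transitions found for the large barrier in \cite{Lee} leave no trace in the exponent of the relaxation rate.

The answer to the second is no. All corrections together, and not only those at one loop, change $\ln\Gamma$ by $O(\ln s)$. The transition is of first order exactly in the region (\ref{boundary}), and by (\ref{jump}) its rounding is confined to a relative width $O(\ln s/s)$.

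The result has limitations. We have not determined the power of $s$ in the prefactor, and the constants are not meant to give quantitative predictions for spins as small as $s=10$. The Markov equation (\ref{master}) describes weak coupling and does not contain the change of the instanton action by finite friction. A field along the easy axis breaks the symmetry $R$ on which our lower bound rests, and would require a different argument.

\end{document}
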